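\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{sectsty}
\allsectionsfont{\centering\large}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{\large\textbf{Fields of Moduli and Characteristic Numbers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

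\begin{abstract}
Let $K$ be a perfect field and let $X$ be a smooth projective variety of dimension $n$ over $\Kbar$ with a
nonzero Chern number $c$. We prove that $X$, together with any additional structure whose automorphism group is
of finite type, has a model over an extension of the field of moduli whose degree is bounded explicitly in terms
of $n$ and $c$. In characteristic $0$ this gives a bound depending only on the dimension for rationally connected
varieties, hyperk\"ahler varieties and Calabi--Yau varieties of even dimension. There is no bound when all Chern
numbers vanish. We also show that a fixed smooth projective variety over a number field admits one bound for all
such structures if and only if $\Aut^0(X)$ is linear.
\end{abstract}

\section{Introduction}

Let $K$ be a perfect field, let $X$ be a variety of dimension $n$ over $\Kbar$, and let $\xi$ be an additional
structure on $X$, such as a polarization, a subscheme or an endomorphism. Let $d(X,\xi)$ be the least degree of a
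field of definition of $(X,\xi)$ over its field of moduli. (These terms are defined in Section~2.)
Shimura~\cite{Shimura} found hyperelliptic curves with $d>1$. In Theorem~5.4 of~\cite{Huggins}, Huggins proves
that $d=1$ for a hyperelliptic curve in characteristic other than $2$ whose reduced automorphism group is not
cyclic. Her proof combines a criterion of D\`ebes and Emsalem~\cite{DE} with the list of finite subgroups of
$\mathrm{PGL}_2$. On the other hand, Bragg and Lieblich~\cite{BL} show that every Deligne--Mumford gerbe over a
field is the obstruction to descent for some curve, so that $d$ is unbounded. The general problem is therefore to
find out what controls $d(X,\xi)$.

In Theorem~1 of~\cite{DS}, Doyle and Silverman bound $d$ for an endomorphism of $\PP^n$ in terms of $n$ and the
degree of the endomorphism, and in Question~2 they ask for a bound in terms of $n$ alone. In Theorem~1
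of~\cite{Bresciani}, Bresciani obtains such a bound in characteristic $0$ for every structure on $\PP^n$ with
finite automorphism group. His proof uses Jordan's theorem and an induction on linear subspaces. For other
varieties there are results when a smooth point is marked~\cite{BV,Bresciani}, and criteria for $d=1$ when the
automorphism group is diagonalizable~\cite{BVY}.

In this paper we show that any one nonzero characteristic number controls $d$. If $X$ is smooth and projective
with a Chern number $c\ne0$, then
\[
d(X,\xi)\le m^{(n+2)^2+2\log_2m},\qquad\text{where } m=\bigl(n!\,(n+1)!\,|c|\bigr)^{2^n},
\]
for every structure $\xi$ with automorphism group of finite type (Theorem~\ref{main}). This holds in every
characteristic. It also holds for arbitrarily singular $X$ if $\xi$ includes an ample line bundle of degree $c$.
If the automorphism group is finite of order prime to $(n+1)!\,c$, then $d=1$. We have not tried to optimize the
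constants.

By the Riemann--Roch theorem, $d$ is then bounded in terms of $n$ and $\chi(X,\cO_X)$ whenever the latter is
nonzero. In characteristic $0$, the bound in terms of the dimension alone thus extends from $\PP^n$ to all
rationally connected varieties, all hyperk\"ahler varieties and all Calabi--Yau varieties of even dimension. No
boundedness theorem for these varieties is used. We obtain a bound of the same kind for varieties with a marked
rational singularity. We finish with two converses. There is no bound for the varieties whose Chern numbers all
vanish (Proposition~\ref{zero}). For a fixed smooth projective variety $X$ over a number field, the analogue of
Bresciani's theorem holds exactly when $\Aut^0(X)$ is linear (Theorem~\ref{fixed}).

The proof has two parts. In Section~4 we use $c$ to bound the greatest common divisor of the lengths of the
orbits of semilinear automorphisms on valuations of rank $n$. The closest earlier results are the fixed point
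theorems of Haution~\cite{Haution} and the small orbits for abelian groups found by Koll\'ar and
Zhuang~\cite{KZ}. A bound on a greatest common divisor does not by itself give a field of small degree. In
Section~3 we show how to get one, after a reduction to nilpotent groups that is due to Springer~\cite{Springer}.

\section{Fields of Moduli}

In the whole paper $K$ is a perfect field of characteristic $p\ge0$. The condition ``prime to $p$'' is empty if
$p=0$. For a finite extension $L$ of $K$ in $\Kbar$ we put $\Gamma_L=\Gal(\Kbar/L)$. A variety is an integral
quasi-projective scheme over $\Kbar$. We write $\mu_e$ for the group of $e$-th roots of unity in $\Kbar$, and
$v_\ell$ for the $\ell$-adic valuation.

Let $X$ be a variety and let $\SAut(X)$ be the group of automorphisms of $X$ as a scheme over $K$. It acts
faithfully on $\Kbar(X)$ and preserves $\Kbar$, so there is an exact sequence
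\[
1\longrightarrow\Aut(X)\longrightarrow\SAut(X)\overset{\sigma}{\longrightarrow}\Gamma_K .
\]
A model of $X$ over a finite extension $L$ gives a homomorphism $\Gamma_L\to\SAut(X)$ that is a section of
$\sigma$. Any two such sections agree on an open subgroup. Their images form a basis of neighborhoods of $1$ for
a group topology on $\SAut(X)$, for which $\Aut(X)$ is discrete and $\sigma$ is continuous and open. Every
rational function, subvariety and element of $\Pic(X)$ has open stabilizer.

\begin{prop}\label{weil}
Every continuous homomorphic section $\Gamma_L\to\SAut(X)$ of $\sigma$ comes from a model of $X$ over $L$.
\end{prop}
\begin{proof}
On some open normal subgroup $\Gamma_{L'}$ the section comes from a model over $L'$. It therefore gives a descent
datum for $L'/L$, which is effective by Weil's theorem~\cite{Weil}.
\end{proof}

By a \emph{structure} $\xi$ on $X$ we mean any datum that can be transported by the elements of $\SAut(X)$ and
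whose stabilizer $E(X,\xi)$ is open. For example, $\xi$ may be a finite list, possibly empty, of closed
subschemes, endomorphisms, morphisms to projective spaces, and classes in $\Pic(X)$ or in the N\'eron--Severi
group. Put $\Aut(X,\xi)=E(X,\xi)\cap\Aut(X)$. We say that $\xi$ is \emph{of finite type} if $\Aut(X,\xi)$ is
finite, or if $X$ is projective and $\Aut(X,\xi)$ is the group of $\Kbar$-points of a closed subgroup of finite
type of the automorphism scheme. On a projective variety, a list as above that contains an ample class is of
finite type.

The \emph{field of moduli} of $(X,\xi)$ is the fixed field of $\sigma(E(X,\xi))$. A finite extension $L$ of $K$
is a \emph{field of definition} if $X$ has a model over $L$ whose Galois action preserves $\xi$. For subschemes
and morphisms this says that they descend to the model. For a divisor class it says that the class is Galois
invariant, as is usual for polarizations. By Proposition~\ref{weil}, $L$ is a field of definition if and only if
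$\sigma$ has a continuous homomorphic section $\Gamma_L\to E(X,\xi)$. The number $d(X,\xi)$ is the least degree
of such a field over the field of moduli. It does not change when $K$ is replaced by the field of moduli.

\section{Finite Subgroups and Splitting Fields}

The following lemma is essentially Theorem~3.4 of~\cite{Springer}. We give a proof in our notation.

\begin{lem}\label{springer}
Let $\xi$ be a structure of finite type on $X$ with field of moduli $K$. Then $E(X,\xi)$ has an open subgroup $E$
such that $\sigma(E)=\Gamma_K$ and $G=E\cap\Aut(X)$ is finite, nilpotent and of order prime to $p$. In particular
$E$ is profinite.
\end{lem}
\begin{proof}
Among the open subgroups $E\subseteq E(X,\xi)$ with $\sigma(E)=\Gamma_K$ and with $G=E\cap\Aut(X)$ Zariski
closed, choose one for which $G$ is minimal. Let $B$ be a closed subgroup of $G$ all of whose $E$-conjugates are
$G$-conjugates. Its normalizer in $E$ maps onto $\Gamma_K$, and is open because $B$ is defined over a finite
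extension of $K$. So $B$ is normal in $G$ by minimality.

Apply this to a Borel subgroup of the largest connected linear subgroup of $G$. By Chevalley's structure theorem
it follows that $G^0$ is solvable. Suppose that $G^0\ne1$. Then $A=G^0/[G^0,G^0]$ is a connected commutative
group of positive dimension, and $E/[G^0,G^0]$ is an extension of the profinite group $\Pi=E/G^0$ by the discrete
module $A$. If $p=0$ then $A$ is divisible, and if $p>0$ then $p^iA$ is divisible for large $i$. In both cases
$A/A_{\rm tors}$ is uniquely divisible, so $H^2(\Pi,A/A_{\rm tors})=0$. Hence the extension is given by a
continuous cocycle with values in $A_{\rm tors}$, and these values lie in a finite $\Pi$-stable subgroup $A_0$.
Thus $E/[G^0,G^0]$ has an open subgroup that maps onto $\Pi$ and meets $A$ in $A_0$. Its inverse image in $E$
contradicts minimality.

So $G$ is finite. Its Sylow subgroups are normal by the first paragraph, so it is nilpotent. Suppose that $p>0$
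and let $G'$ be the prime-to-$p$ part of $G$. The $p$-cohomological dimension of $\Gamma_K$ is at most $1$, so
the extension $E/G'$ of $\Gamma_K$ by a $p$-group splits (see I.3.4 and II.2.2 in~\cite{Serre}). By minimality
$G=G'$.
\end{proof}

For the rest of this section let $E$ be a profinite group and let $\sigma\colon E\to\Gamma_K$ be a continuous
surjection whose kernel $G$ is finite of order prime to $p$. The group $E$ acts on $\Kbar$ through $\sigma$. We
say that an open subgroup $H$ \emph{splits} if $H\to\sigma(H)$ has a continuous homomorphic section. Let $d(E)$
be the least value of $[\Gamma_K:\sigma(H)]$ for such $H$. Note that $[\sigma(H):\sigma(H')]$ divides $[H:H']$
for open subgroups $H'\subseteq H$.

We call an open subgroup $H$ \emph{$n$-diagonal} if there are continuous $1$-cocycles
$\psi_1,\dots,\psi_n\colon H\to\Kbar^*$ whose restrictions to $H\cap G$ have trivial common kernel. Conjugates
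and open subgroups of an $n$-diagonal subgroup are $n$-diagonal. A version of the next lemma for gerbes appears
in Section~7 of~\cite{BVY}.

\begin{lem}\label{diag}
If $H$ is $n$-diagonal then $H\cong(\mu_{e_1}\times\dots\times\mu_{e_n})\rtimes\sigma(H)$ over $\sigma(H)$, for
some integers $e_i\ge1$ prime to $p$. In particular $H$ splits.
\end{lem}
\begin{proof}
The $\psi_i$ embed $H\cap G$ in $(\Kbar^*)^n$. After a monomial change of coordinates by an element of
$\GL_n(\Z)$, the image is $\prod\mu_{e_i}$. Then $\psi_i^{e_i}$ is a cocycle on $\sigma(H)$. By Hilbert's
Theorem~90 it is the coboundary of $a_i^{e_i}$ for some $a_i\in\Kbar^*$. Dividing $\psi_i$ by the coboundary of
$a_i$ does not change it on $H\cap G$, and makes its values lie in $\mu_{e_i}$. Now
$(\psi_1,\dots,\psi_n,\sigma)$ is the required isomorphism.
\end{proof}

\begin{prop}\label{split}
Suppose that $G$ is nilpotent. Let $m$ be a positive integer such that, for every prime $\ell$ dividing $|G|$,
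there is an $n$-diagonal subgroup $H$ with $v_\ell([E:H])\le v_\ell(m)$. Then
\[
d(E)\le m^{(n+2)^2+2\log_2m}.
\]
If $|G|$ is prime to $m$ then $d(E)=1$.
\end{prop}
\begin{proof}
For $\ell$ dividing $|G|$, let $G_{\ell'}$ be the prime-to-$\ell$ part of $G$. The group $E$ is the fiber product
over $\Gamma_K$ of the groups $E/G_{\ell'}$, so $d(E)\le\prod_\ell d(E/G_{\ell'})$. The image in $E/G_{\ell'}$ of
an $n$-diagonal subgroup $H$ has index dividing $[E:H]$. It is $n$-diagonal, as one sees by raising the $\psi_i$
to the power $|G_{\ell'}|$. So we may assume that $G$ is a nontrivial $\ell$-group. Put $a=v_\ell(m)$ and
$q=\ell^a$. Both assertions will follow from
\begin{equation}\label{oneprime}
d(E)\le q^{(n+2)^2+2a}.
\end{equation}
Fix an $n$-diagonal subgroup $H$ with $v_\ell([E:H])\le a$ and put $A=H\cap G$. The index $[G:A]=[GH:H]$ is a
power of $\ell$ dividing $[E:H]$, so it divides $q$.

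If $a=0$ then $G=A$ is abelian. By Lemma~\ref{diag} the class of $E$ in $H^2(\Gamma_K,G)$ vanishes on the
subgroup $\sigma(H)$, whose index is prime to $\ell$. So the class is zero and $d(E)=1$. From now on let $a\ge1$
and put $r=n+a$.

\medskip\noindent\emph{Step 1. Let $E'$ be an open subgroup of $E$ and let $N\subseteq E'\cap G$ be normal in
$E'$. Suppose that $(E'\cap G)/N$ is isomorphic to some $\mu_e$ as an $E'$-module. Then there is an open subgroup
$E''\subseteq E'$ with $E''\cap G=N$ and $[\sigma(E'):\sigma(E'')]\le q$.}

The lengths of the orbits of $E'$ on $E/H$ add up to $[E:H]$, so one of them has $\ell$-adic valuation at most
$a$. A stabilizer $H'=E'\cap gHg^{-1}$ for that orbit is $n$-diagonal, so it splits. Write $\sigma(E')=\Gamma_L$.
The extension $E'/N$ has a class
\[
\beta\in H^2(\Gamma_L,\mu_e)\subseteq\Br(L),
\]
which vanishes on $\sigma(H')$. The index of $\beta$ is a power of $\ell$ dividing $[\Gamma_L:\sigma(H')]$, so it
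is at most $q$. A Brauer class has a splitting field whose degree is its index. Hence $E'/N$ has a section over a
subgroup of $\Gamma_L$ of index at most $q$. Take for $E''$ the inverse image in $E'$ of the image of this
section.

\medskip\noindent\emph{Step 2. There is an open subgroup $E_1$ of index at most $q\,\ell^{1+r(r+1)/2}$ such that
$E_1\cap G$ has a filtration of length at most $r$ by normal subgroups of $E_1$, with each quotient isomorphic to
some $\mu_e$ as an $E_1$-module.}

Conjugation and the Galois action give a homomorphism
\[
\rho\colon E\to\Aut(G)\times\Aut(\mu_{|G|}).
\]
The group $A$ is generated by $n$ elements, so $G$ is generated by $r$ elements. The automorphisms of $G$ that
are trivial on its Frattini quotient form an $\ell$-group. Therefore the prime-to-$\ell$ part of $|\rho(E)|$ is
at most
\[
(\ell-1)\prod_{i=1}^r(\ell^i-1)\le\ell^{1+r(r+1)/2}.
\]
Let $P$ be a Sylow $\ell$-subgroup of $\rho(H)$ and put $E_1=\rho^{-1}(P)$. The $\ell$-part of
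$[E:E_1]=[\rho(E):P]$ equals that of $[\rho(E):\rho(H)]$, which is at most $q$. This gives the bound on the
index.

Since $\rho(A)$ is a normal $\ell$-subgroup of $\rho(H)$, it lies in $P$. So $A\subseteq E_1$. Every element of
$E_1$ acts on the pair $(G,\mu_{|G|})$ in the same way as some element of $H$. So $A$ is normal in $E_1$, and the
isomorphism $A\cong\prod\mu_{e_i}$ of Lemma~\ref{diag} is $E_1$-equivariant. This filters $A$ in at most $n$
steps. The group $(E_1\cap G)/A$ has order dividing $q$, and $E_1$ acts on it through the $\ell$-group $P$. So it
has an $E_1$-stable filtration of length at most $a$ whose quotients are trivial modules of order $\ell$. These
are isomorphic to $\mu_\ell$, because $P$ also acts trivially on $\mu_\ell$.

\medskip
Starting from $E_1$, apply Step~1 to the successive terms of this filtration. After at most $r$ applications we
reach an open subgroup that meets $G$ trivially, and hence splits. Thus
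\[
d(E)\le q^{r+1}\ell^{1+r(r+1)/2}.
\]
Since $r(r+1)/2=n(n+1)/2+a\bigl(n+(a+1)/2\bigr)$ and $\ell\le q$, the right side is at most
$q^{(n^2+5n+5+3a)/2}$. This proves~\eqref{oneprime}.
\end{proof}

\section{Invariant Divisors and Flags}

In this section $E$ is a profinite group with a continuous homomorphism $\sigma\colon E\to\Gamma_K$. An
\emph{action} of $E$ on a variety $Z$ is a continuous homomorphism $E\to\SAut(Z)$ compatible with $\sigma$. It
need not be faithful. The image $\overline E$ of $E$ acts faithfully on $\Kbar(Z)$ with open stabilizers, so
$\Kbar(Z)$ is Galois over the fixed field with group $\overline E$. By Hilbert's Theorem~90, a finite-dimensional
$\Kbar(Z)$-vector space with a continuous semilinear action of $\overline E$ has an invariant basis.

Let $F=\Kbar(Z)$ and $n=\dim Z$. A \emph{flag} of $F$ is a sequence $w_1,\dots,w_n$ of the following kind. Put
$F_0=F$. Each $w_i$ is a discrete valuation of $F_{i-1}$, trivial on $\Kbar$, whose residue field $F_i$ is
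finitely generated of transcendence degree $n-i$ over $\Kbar$. Let $\delta(E,Z)$ be the greatest common divisor
of the indices of the open subgroups of $E$ that fix a flag of $F$. It depends only on the action on $F$, and it
equals $1$ if $n=0$. If $Z$ is normal and $W\subset Z$ is a prime divisor with stabilizer $E_W$, then
\begin{equation}\label{divisor}
\delta(E,Z)\quad\text{divides}\quad[E:E_W]\,\delta(E_W,W),
\end{equation}
because the valuation of $W$ followed by a flag of $\Kbar(W)$ is a flag of $F$.

\begin{lem}\label{flag}
Suppose that $E$ acts faithfully on a variety $Z$ of dimension $n$, and that $\sigma$ is surjective with finite
kernel $G$ of order prime to $p$. Then every open subgroup $H$ that fixes a flag is $n$-diagonal.
\end{lem}
\begin{proof}
The composite of the valuations in the flag is a valuation of $F=\Kbar(Z)$ with value group $\Z^n$ and residue
field $\Kbar$, and $H$ preserves its valuation ring. The group $H$ acts on the value group through a finite group
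of order-preserving automorphisms, hence trivially. So for $f\in F^*$ and $h\in H$ the element $h(f)/f$ is a
unit. Its residue $\psi_f(h)$ defines a continuous cocycle $\psi_f\colon H\to\Kbar^*$.

Choose $f_1,\dots,f_n$ whose values form a basis of $\Z^n$. Let $g\in H\cap G$ satisfy $\psi_{f_i}(g)=1$ for all
$i$. Since $g$ acts trivially on the residue field, $\psi_u(g)=1$ for every unit $u$. So $\psi_f(g)=1$ for all
$f\in F^*$, and the only eigenvalue of the $\Kbar$-linear map $g$ on $F$ is $1$. The order of $g$ is prime to
$p$, so $g=1$.
\end{proof}

An invariant divisor class need not contain an invariant divisor. The next lemma shows that a controlled multiple
of it does. It uses a standard twist by determinants of cohomology; compare~\cite{KM}.

\begin{lem}\label{det}
Let $E$ act on a projective variety $Z$ of dimension $n$. Let $\cL$ be a line bundle whose class in $\Pic(Z)$ is
fixed by $E$, and let $b=(\cL^n)$ be its degree. Then $\cL^{\otimes(n+1)b}\cong\cO_Z(D)$ for an $E$-invariant
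Cartier divisor $D$.
\end{lem}
\begin{proof}
Let $\widetilde E$ be the group of pairs consisting of an element of $\overline E$ and a lift of it to $\cL$.
Since the class of $\cL$ is invariant and $H^0(Z,\cO_Z)=\Kbar$, this is an extension of $\overline E$ by
$\Kbar^*$. It acts semilinearly on the one-dimensional $\Kbar$-vector spaces
\[
\lambda_i=\bigotimes_j\bigl(\det H^j(Z,\cL^{\otimes i})\bigr)^{\otimes(-1)^j},\qquad
\lambda=\bigotimes_{i=0}^{n+1}\lambda_i^{\otimes(-1)^{n+1-i}\binom{n+1}{i}}.
\]
A scalar $t\in\Kbar^*$ acts on $\lambda_i$ by $t^{Q(i)}$, where $Q(i)=i\,\chi(Z,\cL^{\otimes i})$. The function
$Q$ is a polynomial of degree at most $n+1$ in which $i^{n+1}$ has coefficient $b/n!$. Its $(n+1)$-st difference
is $(n+1)b$, so $t$ acts on $\lambda$ by $t^{(n+1)b}$. Therefore the action of $\widetilde E$ on
\[
\cM=\cL^{\otimes(n+1)b}\otimes_{\Kbar}\lambda^{-1}
\]
factors through $\overline E$. This action is continuous, since on an open subgroup it is the Galois action given
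by a model of $(Z,\cL)$. So $\cM$ has a nonzero invariant rational section. Let $D$ be its divisor.
\end{proof}

\begin{lem}\label{degree}
In the situation of Lemma~\ref{det}, suppose that $b\ne0$. Then $\delta(E,Z)$ divides
$\bigl((n+1)!\,b\bigr)^{2^n}$.
\end{lem}
\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Replacing $Z$ by its normalization changes neither $b$ nor
$\delta(E,Z)$, so assume that $Z$ is normal. Let $W_1,\dots,W_s$ represent the $E$-orbits of components of the
divisor $D$ of Lemma~\ref{det}. Let $a_i$ be the multiplicity of $W_i$ in $D$, let $t_i$ be the length of its
orbit, and put $b_i=(\cL^{n-1}\cdot W_i)$. Semilinear automorphisms preserve intersection numbers, so
\[
\sum_i a_it_ib_i=(\cL^{n-1}\cdot D)=(n+1)b^2.
\]
Fix a prime $\ell$. For some $i$ we have $v_\ell(t_ib_i)\le v_\ell((n+1)b^2)$, and in particular $b_i\ne0$.
Apply~\eqref{divisor}, and the induction hypothesis for the action of the stabilizer of $W_i$ on $W_i$. We get
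\begin{align*}
v_\ell(\delta(E,Z))&\le v_\ell(t_i)+2^{n-1}v_\ell(n!\,b_i)\le 2^{n-1}v_\ell(n!\,t_ib_i)\\
&\le2^{n-1}v_\ell\bigl((n+1)!\,b^2\bigr)\le2^nv_\ell\bigl((n+1)!\,b\bigr).\qedhere
\end{align*}
\end{proof}

Let $Z$ be a projective variety of dimension $n$ with a group of semilinear automorphisms. A \emph{characteristic
number} is the degree of a polynomial with integer coefficients, homogeneous of codimension $n$, in the following
classes: the first Chern classes of invariant elements of $\Pic(Z)$ and, if $Z$ is smooth, the Chern classes of
its tangent bundle. For an integer $c\ne0$ put
\[
m(n,c)=\bigl(n!\,(n+1)!\,|c|\bigr)^{2^n}.
\]

\begin{prop}\label{chern}
Let $E$ act on a projective variety $Z$ of dimension $n$ and let $c\ne0$ be a characteristic number. Then
$\delta(E,Z)$ divides $m(n,c)$.
\end{prop}
\begin{proof}
We may assume that $n\ge1$. Suppose that $Z$ is smooth. The generic fiber of its tangent bundle has an invariant
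basis, which gives an equivariant rational section of the bundle of complete flags in the tangent bundle. Let
$Z'$ be the closure of the image of this section. It is a projective variety with an action of $E$, and $Z'\to Z$
is equivariant and birational. The pullback of the tangent bundle to $Z'$ has a filtration whose quotients are
line bundles with invariant classes. If $Z$ is not smooth, put $Z'=Z$.

In both cases, by the projection formula, $c$ is an integral linear combination of intersection numbers
$(x_1\cdots x_n)$ of invariant classes $x_i\in\Pic(Z')$. By the identity
\[
n!\,x_1\cdots x_n=\sum_{I\subseteq\{1,\dots,n\}}(-1)^{n-|I|}\Bigl(\sum_{i\in I}x_i\Bigr)^n,
\]
the integer $n!\,c$ is an integral linear combination of degrees $(\cL^n)$ of invariant classes. For each prime
$\ell$, one of these degrees has valuation at most $v_\ell(n!\,c)$. Now apply Lemma~\ref{degree} to $Z'$.
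\end{proof}

Let $T_n=\prod_\ell\ell^{\lfloor n/(\ell-1)\rfloor}$, the denominator of the $n$-th Todd polynomial (see
\textsection1.7 in~\cite{Hirzebruch}). If $Z$ is smooth, then $T_n\,\chi(Z,\cO_Z)$ is a characteristic number by
the Riemann--Roch theorem.

\section{The Main Result}

By a characteristic number of $(X,\xi)$ we mean one for the group $E(X,\xi)$. If $X$ is smooth, its Chern numbers
are characteristic numbers for every $\xi$. If $\xi$ includes the class of $\cL$ in $\Pic(X)$, then $(\cL^n)$ is
a characteristic number whatever the singularities of $X$.

\begin{thm}\label{main}
Let $K$ be a perfect field, let $X$ be a projective variety of dimension $n$ over $\Kbar$, and let $\xi$ be a
structure of finite type on $X$. Let $c\ne0$ be a characteristic number of $(X,\xi)$ and put $m=m(n,c)$. Then
$(X,\xi)$ can be defined over an extension of its field of moduli of degree at most
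\[
C(n,c)=m^{(n+2)^2+2\log_2m}.
\]
If $\Aut(X,\xi)$ is finite of order prime to $(n+1)!\,c$, then the field of moduli is a field of definition.
\end{thm}
\begin{proof}
Replace $K$ by the field of moduli. Choose $E\subseteq E(X,\xi)$ as in Lemma~\ref{springer}, with kernel
$G\subseteq\Aut(X,\xi)$. Then $d(X,\xi)\le d(E)$. The integer $c$ is also a characteristic number for the
subgroup $E$. By Proposition~\ref{chern}, for each prime $\ell$ there is an open subgroup $H\subseteq E$ that
fixes a flag of $\Kbar(X)$ and satisfies $v_\ell([E:H])\le v_\ell(m)$. By Lemma~\ref{flag} it is $n$-diagonal.
Both assertions now follow from Proposition~\ref{split}.
\end{proof}

\begin{cor}\label{euler}
Let $X$ be a smooth projective variety of dimension $n$ with $\chi=\chi(X,\cO_X)\ne0$, and let $\xi$ be a
structure of finite type on $X$. Then $d(X,\xi)\le C(n,T_n\chi)$. If $p=0$, then $d(X,\xi)$ is bounded in terms
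of $n$ alone in each of the following cases:
\begin{enumerate}
\item[(a)] $X$ is rationally connected;
\item[(b)] $X$ is hyperk\"ahler;
\item[(c)] $n$ is even and $X$ is Calabi--Yau, that is, its canonical bundle is trivial and $H^i(X,\cO_X)=0$ for
$0<i<n$.
\end{enumerate}
\end{cor}
\begin{proof}
Take $c=T_n\chi$ in Theorem~\ref{main}. In the three cases $\chi$ equals $1$, $n/2+1$ and $2$.
\end{proof}

In characteristic $0$ the method also applies to varieties that are not projective, and to marked singular points.

\begin{cor}\label{local}
Suppose that $p=0$. Let $X$ be a variety of dimension $n\ge1$ and let $\xi$ be a structure of finite type on $X$.
\begin{enumerate}
\item[(a)] If $X$ is birational to a smooth projective variety $Y$ with $\chi=\chi(Y,\cO_Y)\ne0$, then
$d(X,\xi)\le C(n,T_n\chi)$.
\item[(b)] If $\xi$ includes a closed point $x$ at which $X$ is smooth or has a rational singularity, then
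$d(X,\xi)$ is bounded in terms of $n$ alone.
\end{enumerate}
\end{cor}
\begin{proof}
Assume that $K$ is the field of moduli and choose $E$ as in Lemma~\ref{springer}. By Lemma~\ref{flag} and
Proposition~\ref{split} it is enough to find a suitable multiple of $\delta(E,X)$. We use resolution and
principalization functors that commute with smooth morphisms and change of the ground field (Theorems~3.35
and~3.36 of~\cite{Kollar}). They are equivariant for semilinear automorphisms.

(a) Take a projective model over $K$ of the field $\Kbar(X)^E$, normalize it in $\Kbar(X)$, and resolve the
result. This gives a smooth projective model $X'$ of $\Kbar(X)$ on which $E$ acts. By birational invariance
$\chi(X',\cO_{X'})=\chi$. So $\delta(E,X)$ divides $m(n,T_n\chi)$.

(b) Let $\pi\colon X'\to X$ be an equivariant projective resolution such that $D=\pi^{-1}(x)_{\rm red}$ is a
divisor with simple normal crossings. It is connected, since $X$ is normal at $x$. We recall why
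$H^i(D,\cO_D)=0$ for $i>0$ (compare~\cite{Namikawa}). One may work over $\C$. The map $H^i(D,\C)\to H^i(D,\cO_D)$
is surjective by Hodge theory, and it factors through the analytic stalk $(R^i\pi_*\cO_{X'})_x=0$. Hence
\[
1=\chi(D,\cO_D)=\sum_Z(-1)^{n-1-\dim Z}\chi(Z,\cO_Z),
\]
where $Z$ runs over the irreducible components of the intersections of one or more components of $D$.

Fix a prime $\ell$ and group the terms into $E$-orbits. We find a $Z$, with stabilizer $E_Z$, such that
$[E:E_Z]\,\chi(Z,\cO_Z)$ is prime to $\ell$. Let $W$ be the inverse image of $Z$ in the blowup of $X'$ along $Z$.
It is a projective bundle over $Z$ of dimension $n-1$, so $\chi(W,\cO_W)=\chi(Z,\cO_Z)$. The group $E_Z$ acts on
$W$ and fixes the corresponding valuation of $\Kbar(X)$. As in~\eqref{divisor}, $\delta(E,X)$ divides
$[E:E_Z]\,\delta(E_Z,W)$. By Proposition~\ref{chern} its $\ell$-adic valuation is at most that of
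$m(n-1,T_{n-1})$. Since $\ell$ is arbitrary, $\delta(E,X)$ divides $m(n-1,T_{n-1})$.
\end{proof}

We now turn to varieties whose Chern numbers vanish. Together with Theorem~\ref{main}, the next proposition shows
that $d$ is bounded on the polarized varieties with given Chern numbers, in a given dimension $n\ge2$, if and
only if these numbers are not all zero.

\begin{prop}\label{zero}
Let $n\ge2$, let $K=\Q$ and let $\ell$ be a prime. There is a smooth projective variety $X$ of dimension $n$ with
all Chern numbers zero, and an ample class $\cL$ on $X$, such that $d(X,\cL)\ge\ell$.
\end{prop}
\begin{proof}
By the main theorem of~\cite{BL}, every Deligne--Mumford gerbe over $\Q$ is a residual gerbe of the moduli stack
of curves of some genus $g\ge2$. Apply this to a nonzero class in $H^2(\Gamma_\Q,\mu_\ell)$. We get a curve $Y$
with field of moduli $\Q$ all of whose fields of definition have degree divisible by $\ell$. Let $B$ be an
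elliptic curve over $\Q$ with origin $o$, and put
\[
X=Y\times B\times\PP^{n-2},\qquad\cL=\omega_Y\boxtimes\cO_B(o)\boxtimes\cO(1).
\]
The field of moduli of $(X,\cL)$ is $\Q$. The tangent bundle of $B$ is trivial, so the Chern numbers of $X$
vanish. Since $B\times\PP^{n-2}$ has no nonconstant map to a curve of genus $g$, every element of $\SAut(X)$
induces an element of $\SAut(Y)$. So every field of definition of $X$ is a field of definition of $Y$.
\end{proof}

A single variety can have a uniform bound even if its Chern numbers vanish. We determine when this happens.

\begin{thm}\label{fixed}
Let $X$ be a smooth projective variety over $\overline\Q$ with a model over a number field $k$. The following are
equivalent.
\begin{enumerate}
\item[(i)] The algebraic group $\Aut^0(X)$ is linear.
\item[(ii)] There is a constant $C$ such that $d(X,\xi)\le C$ for every number field $K\supseteq k$ and every
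structure $\xi$ of finite type on $X$ relative to $\Kbar/K$.
\item[(iii)] The same holds when $\xi$ is restricted to finite morphisms from $X$ to projective spaces.
\end{enumerate}
\end{thm}
\begin{proof}
The model identifies $\SAut(X)$ with $\Aut(X)\rtimes\Gamma_K$. Clearly (ii) implies (iii).

Assume (i). Fix an ample line bundle $\cL$ defined over $k$. The automorphisms of $X$ that preserve its numerical
class form a group of finite type with identity component $\Aut^0(X)$. Let $s$ be the number of its components.
The group $\Aut^0(X)$ fixes the class of $\cL$ in $\Pic(X)$, because every morphism from a connected linear group
to the abelian variety $\Pic^0(X)$ is constant.

Given $\xi$, replace $K$ by the field of moduli and choose $E$ as in Lemma~\ref{springer}. It acts on the lattice
$\Z^r$ of numerical divisor classes through a finite group, whose order is at most $|\GL_r(\F_3)|$ by Minkowski's
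lemma. Since $\Gamma_K$ fixes $\cL$, the orbit of $\cL$ in $\Pic(X)$ under the kernel of this action has at most
$s$ elements. So the stabilizer $E'$ of $\cL$ has index at most $s\,|\GL_r(\F_3)|$ in $E$. The proof of
Theorem~\ref{main}, applied to $E'$ over the fixed field of $\sigma(E')$, gives
\[
d(X,\xi)\le s\,|\GL_r(\F_3)|\;C\bigl(n,(\cL^n)\bigr),
\]
where $n=\dim X$. This proves (ii).

Now suppose that $\Aut^0(X)$ is not linear, and let $\ell$ be any prime. We construct a finite morphism $f$ with
$d(X,f)\ge\ell$, which contradicts (iii). A connected algebraic group modulo its center is
linear~\cite{Rosenlicht}. So the identity component $R$ of the center of $\Aut^0(X)$ is a commutative group over
$k$ that has a nonzero abelian variety $B$ as a quotient, with connected kernel. Let $M=R[\ell^\infty]$, written
additively. It is divisible and maps onto $B[\ell^\infty]$.

Put $k_1=k(R[\ell],\mu_\ell)$. Choose a finite place of $k_1$, not dividing $\ell$, at which $M$ is unramified
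and $B$ has good reduction. Its residue field has order $q\equiv1\pmod\ell$. Let $\Delta\subseteq\Gamma_{k_1}$ be
a decomposition group. It has a quotient $\Z_\ell(1)\rtimes\widehat\Z$, topologically generated by a tame inertia
element $\tau$ and a Frobenius element $\varphi$ with $\varphi\tau\varphi^{-1}=\tau^q$. The eigenvalues of
$\varphi$ on the Tate module of $B$ have absolute value $\sqrt q$, so $(\varphi-q)M\ne0$. Choose $h\in M$ such
that
\[
g=\varphi(h)-qh
\]
has order $\ell$, and put $G=\langle g\rangle$. The group $\Gamma_{k_1}$ acts trivially on $G$.

Since $\varphi(h)\equiv qh$ modulo $G$, the formula $\tau^x\varphi^y\mapsto xh$ defines a continuous cocycle
$z\colon\Delta\to M/G$. The group $\Delta$ is the intersection of the open subgroups of $\Gamma_{k_1}$ that
contain it. So $z$ extends to a cocycle on $\Gamma_K\supseteq\Delta$ for some number field $K\supseteq k_1$. Put
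\[
E=\{(u,\gamma)\in M\rtimes\Gamma_K:\ u\bmod G=z(\gamma)\}\subseteq\SAut(X).
\]
This is an open subgroup, and an extension of $\Gamma_K$ by $G$.

Suppose that $E$ splits. Then $z$ lifts to a cocycle $z'\colon\Delta\to M$. Inertia acts trivially on $M$, so the
restriction of $z'$ to inertia is a homomorphism. It factors through $\Z_\ell(1)$ and is $\varphi$-equivariant.
Thus $(\varphi-q)z'(\tau)=0$. But $z'(\tau)\in h+G$ and $\varphi-q$ kills $G$, so $(\varphi-q)z'(\tau)=g\ne0$.
This contradiction shows that the class of $E$ in $H^2(\Gamma_K,G)$ has order $\ell$. By restriction and
corestriction, $d(E)\ge\ell$.

Finally, $\Gamma_K=E/G$ acts on the projective variety $X/G$ and gives it a model over $K$. Embed this model in
some $\PP^N_K$ and let $f\colon X\to X/G\to\PP^N$ be the composite. Then $E$ preserves $f$ and $\Aut(X,f)=G$, so
$E(X,f)=E$. Therefore $d(X,f)=d(E)\ge\ell$.
\end{proof}

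\end{document}
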